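# Optimal monotone pricing with an informed buyer: a short proof without duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang, Tao and Wang characterized the optimal monotone sample-contingent mechanism for α-regular value distributions. Their proof combines a reduction to two boundary families with strong duality for an infinite-dimensional linear program. We give a short, self-contained proof of both the reduction and the characterization, for every α ∈ [0,1]. In place of duality, we replace a payment schedule $t$ by its monotone envelope $s\mapsto\inf_{u\ge s}t(u)$.

## 1. Introduction

A seller holds one hidden sample from a buyer's value distribution, and the buyer knows the distribution. Feng, Hartline and Li [2] showed that the seller can exploit this asymmetry. Tang, Tao and Wang [1] introduced sample-contingent mechanisms for this setting and proved two structural results.

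* The worst case of any monotone pricing policy can be computed on two explicit two-parameter families [1, Theorem 2 and Corollary 1].
* An explicitly defined mechanism $h^{\Gamma^*}$ is optimal among monotone mechanisms [1, Theorem 3]. This is their main theorem.

A separate computer-assisted calculation in [1], which we do not revisit, gives $0.791\le\Gamma^*\le0.796$ for α = 1. To my knowledge, the proofs in [1] are the only previous proofs of the two results.

**What is new.** The theorems are those of [1]. The contribution is a simpler proof.

1. *Optimality (§3).* This is the part that [1] calls the most technically involved. It uses a linear program over mixtures of boundary distributions, Sion's minimax theorem on a truncated domain, and a Lipschitz estimate and tail bound to remove the truncation [1, Lemmas 6, 10, 11]. We replace all of this by Lemma 1, which tests the mechanism on finitely supported distributions.

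2. *The reduction (§4).* We keep the chord and tangent comparisons of [1], which have precedents in [3], but make two changes. We work with the quantile function, which is finite and concave everywhere. We also condition on the upper tail before taking a tangent. The limiting arguments for endpoint atoms, infinite slopes, prices beyond the support and infinite monopoly prices then disappear. We need neither the cited monopoly-quantile bound nor the unimodality lemma [1, Lemmas 3, 5].

3. *Attainment (§5).* The definitions of $h^{\Gamma^*}$ and $\Gamma^*$ in [1] take for granted that a minimum and a maximum exist. We prove that they do.

No result of [1] is used. Beyond elementary real analysis we need only Helly's selection theorem, and only for item 3.

## 2. Definitions and statements

Fix $\alpha\in[0,1]$ and put $\beta=1-\alpha$. For a distribution $F$ on $\mathbb R_+$ and a real price $z$, let
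$$S_F(z)=\Pr_{V\sim F}[V\ge z],\qquad R_F(z)=zS_F(z),\qquad \mathrm{OPT}(F)=\sup_z R_F(z).$$
Write $G\preceq F$ if $S_G\le S_F$. A price $z$ is *γ-good* for $F$ if $R_F(z)\ge\gamma\,\mathrm{OPT}(F)$, and *γ-bad* otherwise.

### Distributions

The class $\mathcal F_\alpha$ of *α-regular* distributions consists of the point masses $\delta_a$ with $a>0$, together with all $F$ such that:

* the support of $F$ is an interval;
* apart from a possible atom at the upper endpoint, $F$ has a density $f$, which is positive in the interior;
* $\varphi(v)=\beta v-S_F(v)/f(v)$ is nondecreasing in the interior.

Let $X\ge0$ be a random variable with survival function
$$\mathcal E(x)=(1+\beta x)^{-1/\beta}\qquad(\mathcal E(x)=e^{-x}\text{ if }\beta=0).$$
Then $\mathcal E'(x)=-\mathcal E(x)/(1+\beta x)$ and $\mathbb EX=1/\alpha$, which is infinite if $\alpha=0$. Direct calculation gives
$$\mathcal E\big(x+(1+\beta x)y\big)=\mathcal E(x)\,\mathcal E(y),\tag{1}$$
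$$\frac{d}{dx}\big[(b+\sigma x)\mathcal E(x)\big]=(\sigma-b-\alpha\sigma x)\,\frac{\mathcal E(x)}{1+\beta x}.\tag{2}$$

The two boundary families below lie in $\mathcal F_\alpha$, since their members are point masses or have constant $\varphi$. The stated shapes of their revenue functions follow from (2).

* $\mathcal F^-$ consists of the laws $G$ of $\min(X/\lambda,a)$, where $a>0$, $\lambda\ge0$ and $\alpha\lambda a\le1$. For $\lambda=0$ this means $\delta_a$. The function $R_G$ is continuous and strictly increasing on $(-\infty,a]$ and vanishes beyond $a$. So $\mathrm{OPT}(G)=a\mathcal E(\lambda a)$.

* $\mathcal F^+$ consists of the laws $G$ of $b+\sigma X$, where $0<\sigma\le b$. (In [1], $\sigma=1/\lambda$.) The function $R_G$ is continuous, equals $z$ for $z\le b$, and is nonincreasing beyond $b$. So $\mathrm{OPT}(G)=b$. If $\alpha>0$, then $R_G$ decreases strictly to $0$ beyond $b$.

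Let $\gamma\in[0,1]$. For $G\in\mathcal F^-$, let $L_\gamma(G)\in[0,a]$ be the least γ-good price. It is continuous in $\gamma$, and $L_\gamma(\delta_a)=\gamma a$.

For $G\in\mathcal F^+$, let $U_\gamma(G)\in[b,\infty]$ be the supremum of the γ-good prices. It is itself γ-good when finite. If $\alpha>0$, it is continuous in $\gamma\in(0,1]$.

### Policies and mechanisms

A *policy* $p$ assigns a price to each distribution. It is *monotone* if $G\preceq F$ implies $p(G)\le p(F)$. It is *γ-approximate* if $p(F)$ is γ-good for every $F\in\mathcal F_\alpha$. By definition, a γ-approximate policy satisfies
$$p\ge L_\gamma\ \text{ on }\mathcal F^-,\qquad p\le U_\gamma\ \text{ on }\mathcal F^+.\tag{3}$$

A *sample-contingent mechanism* $h$ assigns a payment schedule $h(\cdot,F'):\mathbb R_+\to\mathbb R$ to every reported distribution $F'$. The schedule is evaluated at the hidden sample. As in [1], we assume that expected payments are defined and that the buyer has a best report. She therefore faces the price
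$$p_h(F)=\min_{F'}\ \mathbb E_{s\sim F}\,h(s,F').$$
The mechanism is *proper* if $F'=F$ is always a best report. It is monotone or γ-approximate if $p_h$ is.

We allow the price $+\infty$, which earns nothing. Such a convention is needed because any mechanism with a positive ratio has an infinite price at distributions with infinite mean, by (4) below.

Let $H_\gamma$ be the set of nondecreasing schedules $t:\mathbb R_+\to\mathbb R_+$ such that
$$\mathbb E_G\,t\ge L_\gamma(G)\quad\text{for all }G\in\mathcal F^-.$$
(Nonnegativity is the constraint at the closure point $a=0$ in [1].) Put
$$P_\gamma(F)=\inf_{t\in H_\gamma}\mathbb E_F\,t .$$
Call $\gamma\in[0,1]$ *admissible* if $P_\gamma\le U_\gamma$ on $\mathcal F^+$. The value $0$ is admissible. Let $\Gamma^*$ be the supremum of the admissible values.

**Theorem A (reduction).** *Let $p:\mathcal F_\alpha\to\mathbb R$ be monotone. Then*
$$\inf_{F\in\mathcal F_\alpha}\frac{R_F(p(F))}{\mathrm{OPT}(F)}=\inf_{G\in\mathcal F^-\cup\mathcal F^+}\frac{R_G(p(G))}{\mathrm{OPT}(G)}.$$
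*For $\gamma\in[0,1]$, the policy $p$ is γ-approximate if and only if (3) holds.*

**Theorem B (optimal mechanism).**

1. *No monotone mechanism has an approximation ratio greater than $\Gamma^*$.*
2. *The value $\Gamma^*$ is admissible. For every distribution $F$, some schedule $h^{\Gamma^*}(\cdot,F)\in H_{\Gamma^*}$ attains $P_{\Gamma^*}(F)$.*
3. *For any choice of these minimizers, the mechanism $h^{\Gamma^*}$ is proper, monotone and $\Gamma^*$-approximate.*

## 3. No monotone mechanism beats Γ\*

Suppose the buyer could move the sample upward before paying. Under a monotone mechanism she would gain nothing, because the moved sample has a stochastically larger distribution. So nothing is lost by replacing each schedule with its monotone envelope.

This is a version of the familiar free-disposal argument for monotone contracts (compare [5]). The link between stochastic monotonicity of a functional and monotonicity of its linearizations goes back to Machina [6].

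**Lemma 1.** *Let $h$ be a monotone γ-approximate mechanism, where $\gamma\in(0,1]$, and let $t$ be any of its schedules. Define $\underline t(0)=0$ and*
$$\underline t(s)=\inf_{u\ge s}t(u)\qquad(s>0).$$
*Then $\underline t\in H_\gamma$.*

*Proof.* The buyer can always choose $t$, so $p_h(D)\le\mathbb E_D\,t$ for every distribution $D$. In particular,
$$t(u)\ge p_h(\delta_u)\ge\gamma u\qquad(u>0).\tag{4}$$
Hence $\underline t$ is finite, nonnegative and nondecreasing.

Let $G\in\mathcal F^-$ have upper endpoint $a$. Put $s_0=0$, and for $1\le k\le n$ let $s_k>0$ be the least $s$ with $G([0,s])\ge k/n$. Then $s_n=a$ and
$$\frac1n\sum_{k=0}^{n-1}\delta_{s_k}\ \preceq\ G\ \preceq\ \frac1n\sum_{k=1}^{n}\delta_{s_k}.$$
For any numbers $u_k\ge s_k$, (3) and monotonicity give
$$L_\gamma(G)\le p_h(G)\le p_h\Big(\frac1n\sum_{k=1}^n\delta_{u_k}\Big)\le\frac1n\sum_{k=1}^n t(u_k).$$
Taking the infimum over each $u_k$ separately,
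$$L_\gamma(G)\le\frac1n\sum_{k=1}^n\underline t(s_k)\le\mathbb E_G\,\underline t+\frac{\underline t(a)}n .$$
Now let $n\to\infty$. ∎

**Proof of Theorem B(1).** Let $h$ be monotone and γ-approximate with $\gamma>0$. For $G\in\mathcal F^+$, let $t$ be the schedule that the buyer chooses under $G$. By Lemma 1 and (3),
$$P_\gamma(G)\le\mathbb E_G\,\underline t\le\mathbb E_G\,t=p_h(G)\le U_\gamma(G).$$
So $\gamma$ is admissible, and $\gamma\le\Gamma^*$. ∎

This also covers the formulation in [1] in terms of monotone concave policies with integrable supergradients. Such a policy is the price of the mechanism whose schedules are its supporting affine functionals.

## 4. The reduction

The following representation is known [4]. We include a proof for completeness.

**Lemma 2.** *Every $F\in\mathcal F_\alpha$ is the law of $\psi(X)$ for a continuous, nondecreasing, concave function $\psi:\mathbb R_+\to\mathbb R_+$.*

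*Proof.* For a point mass, take $\psi$ constant. Otherwise, define $\bar x$ by letting $\mathcal E(\bar x)$ be the mass of the atom, with $\bar x=\infty$ if there is none. For $x<\bar x$, let $\psi(x)$ be the point of the support with $S_F(\psi(x))=\mathcal E(x)$. For $x\ge\bar x$, let $\psi(x)$ be the upper endpoint. Then $\psi$ is continuous and nondecreasing, and $\psi(X)\sim F$.

Since $\varphi$ is monotone, $f$ is continuous off a countable set. Differentiating $S_F(\psi(x))=\mathcal E(x)$ gives $(1+\beta x)\psi'=\beta\psi-\varphi(\psi)$ at all but countably many points of $(0,\bar x)$. Fix $w\in(0,\bar x)$ and put $k=\varphi(\psi(w))$. At the same points,
$$\frac{d}{dx}\,\frac{\psi(x)+kx}{1+\beta x}=\frac{k-\varphi(\psi(x))}{(1+\beta x)^2}.$$
The right side is nonnegative for $x<w$ and nonpositive for $x>w$. So the continuous function being differentiated attains its maximum $m$ at $w$. That is, $\psi(x)\le m(1+\beta x)-kx$ on $[0,\bar x)$, with equality at $w$.

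Thus $\psi$ has a supporting line at every such $w$, and is concave on $[0,\bar x)$. Continuing a nondecreasing concave function by a constant preserves concavity. ∎

**Lemma 3.** *Let $\gamma\le1$, and let $z\in\mathbb R$ be γ-bad for $F\in\mathcal F_\alpha$. Then one of the following holds.*

(i) *There is $G\in\mathcal F^-$ with $G\preceq F$ for which every price $z'\le z$ is γ-bad.*

(ii) *There is $G\in\mathcal F^+$ with $G\succeq F$ for which every price $z'\ge z$ is γ-bad.*

*Proof.* Take $\psi$ from Lemma 2 and put $r(x)=\psi(x)\mathcal E(x)$. Then $\mathrm{OPT}(F)=\sup r$. Indeed, $R_F(\psi(x))\ge r(x)$. Conversely, a price $v$ with $S_F(v)>0$ earns $v\mathcal E(x)\le r(x)$, where $x$ is the least point with $\psi(x)\ge v$.

Write $r(x)=\frac{\psi(x)}x\cdot x\mathcal E(x)$. The first factor is nonincreasing by concavity. The second is bounded, and by (2) it is nonincreasing where $\alpha x\ge1$. So $\sup r$ is finite and is approached on $\{x>0:\alpha x\le1\}$. Choose $x$ in this set with
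$$r(x)>0\quad\text{and}\quad R_F(z)<\gamma r(x).$$

*Case $z\le\psi(x)$: take a chord.* Let $G$ be the law of $\psi(x)\min(X/x,1)$. Then $G\in\mathcal F^-$, with $a=\psi(x)$ and $\lambda a=x$, so $\mathrm{OPT}(G)=r(x)$. Since $\psi$ is nonnegative, concave and nondecreasing, $\psi(x)\min(y/x,1)\le\psi(y)$ for all $y\ge0$. Hence $G\preceq F$. For $z'\le z\le a$,
$$R_G(z')\le R_G(z)\le R_F(z)<\gamma\,\mathrm{OPT}(G).$$
This is (i).

*Case $z>\psi(x)$: condition, then take a tangent.* Now $0\le S_F(z)<\gamma r(x)/z<\mathcal E(x)$. So $\gamma>0$, and we can choose $w>x$ with $S_F(z)<\mathcal E(w)<\gamma r(x)/z$. Since $S_F(\psi(w))\ge\mathcal E(w)$, this gives
$$\psi(w)<z\quad\text{and}\quad z\,\mathcal E(w)<\gamma r(x).\tag{5}$$
Replace $x$ by a maximizer of $r$ on $[0,w]$. Then (5) still holds. It implies $r(w)<r(x)$, so still $x<w$ and $\psi(x)>0$. Put
$$\chi(y)=\psi\big(x+(1+\beta x)y\big),\qquad y_0=\frac{w-x}{1+\beta x}>0.$$
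By (1), $\chi(X)$ is distributed as $\psi(X)$ conditioned on $X\ge x$. The function $\chi$ is concave and nondecreasing, and $\chi\ge\psi$.

Also by (1), $\chi(y)\mathcal E(y)=r\big(x+(1+\beta x)y\big)/\mathcal E(x)$, which on $[0,y_0]$ is largest at $y=0$. Since $\mathcal E'(0)=-1$, the right derivative of $\chi$ satisfies $\chi'(0)\le\chi(0)$. A supporting line $b+\sigma y$ of $\chi$ at $y_0$ therefore satisfies
$$0\le\sigma\le\chi'(0)\le\chi(0)\le b,\qquad b+\sigma y_0=\psi(w)<z.$$
Here $\chi(0)=\psi(x)>0$. So if $\sigma=0$, we may increase it slightly while keeping $\sigma\le b$ and $b+\sigma y_0<z$.

Let $G\in\mathcal F^+$ be the law of $b+\sigma X$. Since $b+\sigma y\ge\chi(y)\ge\psi(y)$, we have $G\succeq F$. For $z'\ge z>b$, (1) and (5) give
$$R_G(z')\le R_G(z)\le z\,\mathcal E(y_0)=\frac{z\,\mathcal E(w)}{\mathcal E(x)}<\gamma\psi(x)\le\gamma b=\gamma\,\mathrm{OPT}(G).$$
This is (ii). ∎

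**Proof of Theorem A.** Suppose $z=p(F)$ is γ-bad for some $F\in\mathcal F_\alpha$ and some real $\gamma\le1$. Take $G$ from Lemma 3. Monotonicity gives $p(G)\le z$ in case (i) and $p(G)\ge z$ in case (ii). Either way, $p(G)$ is γ-bad for $G$. Since $\mathcal F^\pm\subset\mathcal F_\alpha$, the two infima are equal.

If $\gamma\in[0,1]$, then case (i) gives $p(G)\le z<L_\gamma(G)$, and case (ii) gives $p(G)\ge z>U_\gamma(G)$. Either way (3) fails. So (3) is sufficient as well as necessary. ∎

## 5. The optimal mechanism

It remains to check that the extrema are attained and to apply Theorem A. We use Helly's selection theorem in the following form: every sequence of nondecreasing functions $\mathbb R_+\to[0,\infty]$ has a subsequence that converges pointwise in $[0,\infty]$. This is the usual bounded version, applied after composing with arctan.

**Lemma 4.** *Let $\alpha>0$ and $\gamma\in[0,1]$. Then $P_\gamma$ is finite on $\mathcal F_\alpha$. If $\gamma_n\to\gamma$ in $[0,1]$, then for every distribution $F$ there is $t\in H_\gamma$ with*
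$$\mathbb E_F\,t\le\limsup_nP_{\gamma_n}(F).$$

*Proof.* Put $c=\mathcal E(1/\alpha)>0$. Each $G\in\mathcal F^-$ has an atom of mass at least $c$ at its upper endpoint $a$. So for any nonnegative schedule $t$,
$$t(a)\ge a/c\quad\Longrightarrow\quad\mathbb E_G\,t\ge a\ge L_\gamma(G).\tag{6}$$
In particular, $s\mapsto s/c$ belongs to every $H_\gamma$. Members of $\mathcal F_\alpha$ have finite mean, since $\mathbb E\psi(X)\le\psi(1/\alpha)$. This proves the first claim.

Choose $t_n\in H_{\gamma_n}$ with $\mathbb E_F\,t_n\le P_{\gamma_n}(F)+1/n$, and let $t$ be the pointwise limit of a subsequence. It is nondecreasing, and Fatou's lemma gives the required bound on $\mathbb E_F\,t$. Each constraint $\mathbb E_G\,t\ge L_\gamma(G)$ holds, by bounded convergence if $t(a)<\infty$ and by (6) otherwise.

If $t$ takes the value $\infty$, put $u=\inf\{s:t(s)=\infty\}$ and replace $t$ by
$$\tilde t(s)=\min\{t(s),\ \max(s,u)/c\}.$$
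This function is finite, nondecreasing and at most $t$. It still meets each constraint. If $t(a)\ge a/c$, then (6) applies to $\tilde t$. Otherwise $a\le u$ and $t<u/c$ on $[0,a]$, so $\tilde t=t$ there. ∎

**Proof of Theorem B(2).** Suppose $\alpha>0$. Lemma 4 with $\gamma_n=\gamma$ shows that every infimum $P_\gamma(F)$ is attained. If $\Gamma^*=0$, it is admissible. Otherwise take admissible $\gamma_n\to\Gamma^*$. For $G\in\mathcal F^+$, Lemma 4 gives
$$P_{\Gamma^*}(G)\le\limsup_nP_{\gamma_n}(G)\le\lim_nU_{\gamma_n}(G)=U_{\Gamma^*}(G).$$
So $\Gamma^*$ is admissible.

Suppose $\alpha=0$, and let $\gamma\in(0,1]$. Testing on point masses shows that every $t\in H_\gamma$ satisfies $t(s)\ge\gamma s$. Let $G\in\mathcal F^+$ be the law of $1+\gamma X/2$. It has infinite mean, so $P_\gamma(G)=\infty$. But $R_G(z)\to\gamma/2<\gamma\,\mathrm{OPT}(G)$ as $z\to\infty$, so $U_\gamma(G)<\infty$. Hence $\gamma$ is not admissible. Thus $\Gamma^*=0$, and the zero schedule attains $P_0\equiv0$. ∎

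**Proof of Theorem B(3).** Every schedule of $h^{\Gamma^*}$ lies in $H_{\Gamma^*}$, and $h^{\Gamma^*}(\cdot,F)$ is a cheapest member of that set under $F$. So the mechanism is proper and its price is $P_{\Gamma^*}$. This price is finite on $\mathcal F_\alpha$, by Lemma 4 if $\alpha>0$ and because it vanishes if $\alpha=0$.

The price is monotone because it is an infimum of expectations of nondecreasing functions. It satisfies the first half of (3) by the definition of $H_{\Gamma^*}$, and the second half because $\Gamma^*$ is admissible. By Theorem A, it is $\Gamma^*$-approximate. ∎

## References

[1] Z. G. Tang, Y. Tao and S. Wang. Pricing with an informed buyer. arXiv:2602.18038, 2026.

[2] Y. Feng, J. D. Hartline and Y. Li. Revelation gap for pricing from samples. *Proceedings of STOC*, 2021.

[3] A. Allouah, A. Bahamou and O. Besbes. Optimal pricing with a single point. *Management Science* 69, 2023.

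[4] N. Schweizer and N. Szech. Performance bounds for optimal sales mechanisms beyond the monotone hazard rate condition. *Journal of Mathematical Economics* 82, 2019.

[5] R. D. Innes. Limited liability and incentive contracting with ex-ante action choices. *Journal of Economic Theory* 52, 1990.

[6] M. J. Machina. "Expected utility" analysis without the independence axiom. *Econometrica* 50, 1982.
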